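\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Conductance Distribution From The Generalized DMPK Equation
At Weak Level Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Dorokhov-Mello-Pereyra-Kumar (DMPK) equation of Muttalib
and Klauder contains a level repulsion exponent $\gamma$, which tends to
zero in three dimensional insulators. Only approximate solutions have been
available in this limit. We derive exact limit laws for the conductance $g$.
For $\gamma\sim1/N$, where the expansion in the inverse number of channels
breaks down, we obtain the mean and the variance. With increasing reduced
length $t$, the distribution passes through an infinitely divisible law and
a family of stable laws to a Gumbel law for $\ln g$, with location
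$-t+2\sqrt{t\Lambda}$ and width $\sqrt{t/\Lambda}$, where
$\Lambda=-\ln(\gamma\sqrt{\pi t})$. It becomes log-normal only at
$t\approx\gamma^{-2}$. The Gumbel law holds with all its moments, and it
corrects the perturbative result for the three dimensional insulator.
\end{abstract}
\maketitle

The statistics of transport through a disordered wire are described by the
Dorokhov-Mello-Pereyra-Kumar (DMPK) equation for the transmission
eigenvalues \cite{DMPK,Beenakker}, which has been solved for the symmetry
indices $\beta=1,2,4$ \cite{Exact}. In order to treat other geometries,
Muttalib and Klauder \cite{MK} replaced $\beta$ by a continuous exponent
$\gamma>0$. They obtained the mean and variance of the conductance $g$ of a
metal when $\gamma$ does not depend on the number of channels $N$. They found
that their expansion fails for $\gamma\sim1/N$, and asked for a rigorous
solution. The equation was later extended and its derivation reexamined
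\cite{Later}, and small $\gamma$ turned out to be the case of physical
interest. Numerical work on a three dimensional (3D) insulating cube of side
$L$ gives $\gamma\propto1/L$ \cite{MMW}, and the equation with constant
coefficients then reproduces simulations of the Anderson model
\cite{Brndiar}. The first analytic treatment of this regime \cite{MMW}
dropped the interaction in an equivalent many body Hamiltonian. The most
complete one, by Douglas and Muttalib \cite{DM1,DM2}, approximates the
$N$-particle propagator by one and two particle factors and integrates out
all but one eigenvalue in mean field theory. It gives a distribution of
$\ln g$ of double exponential form, whose skewness tends to about $1.1$ and
whose variance is not a pure power of the length \cite{DM2}. The errors of
these approximations are not controlled, and they do not apply when several
channels contribute to $g$.

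In this work we obtain the distribution of $g$ in the limit $\gamma\to0$,
with all errors controlled. We bound $\av{g}$ from both sides for every $N$,
every length and every $\gamma<2$, and we solve the case $\gamma\sim1/N$. Our
main result is that, from the metal-insulator crossover up to lengths of
nearly $\gamma^{-2}$, the eigenvalues that carry the current obey Poisson
statistics with an explicit intensity. This intensity is fixed by the
repulsion, which cannot be dropped. We use a Cole-Hopf (or Markov-Krein)
transformation, which is known to linearize the mean field limit of
logarithmic gases at high temperature \cite{CL,NTT}. Poisson edge statistics
are known for such gases in equilibrium, and for certain mean field
diffusions at fixed time \cite{Edge}. The passage from Gaussian to stable
laws is familiar from sums of independent random exponentials \cite{REM}.
The new point here is that the transformation remains accurate at the level
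of single eigenvalues, over lengths that diverge as a power of $1/\gamma$.

Consider a conductor of length $L$, with transmission eigenvalues
$T_a=(1+\lambda_a)^{-1}$ and conductance $g=\sum_{a=1}^NT_a$. The
probability density $J^\gamma\mathcal P$ of the $\lambda_a$ obeys
\begin{equation}
\frac{\partial\mathcal P}{\partial t}=\frac1{J^\gamma}\sum_a
\frac{\partial}{\partial\lambda_a}\left[\lambda_a(1+\lambda_a)J^\gamma
\frac{\partial\mathcal P}{\partial\lambda_a}\right],\qquad
J=\prod_{a<b}|\lambda_a-\lambda_b|, \tag{1}
\end{equation}
with all $\lambda_a=0$ at $t=0$. The reduced length is $t=2L/[(N+1)l']$ in
the notation of \cite{MK}, and $t=K_{11}L/l$ in that of \cite{MMW,DM1,DM2}.
We put $\theta=\gamma/2$ and $u_a=-\ln T_a$. In the variables $x_a$ defined
by $\lambda_a=\sinh^2(x_a/2)$, equation (1) describes the radial
Heckman-Opdam process of type $C_N$. For every $\gamma>0$ this process
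exists, is continuous, does not explode, and obeys It\^o's formula without
boundary terms \cite{Schapira}. Thus a smooth symmetric function
$\Psi(\lambda)$ has the drift
\begin{equation}
\LL\Psi=\sum_aA_a\Psi+\theta\sum_{a\ne b}
\frac{\lambda_a\partial_{u_a}\Psi-\lambda_b\partial_{u_b}\Psi}
{\lambda_a-\lambda_b},\qquad
A=\partial_\lambda\lambda(1+\lambda)\partial_\lambda
=\partial_u+(1-T)\partial_u^2, \tag{2}
\end{equation}
and the quadratic variation of its martingale part grows at the rate
$2\sum_a(1-T_a)(\partial_{u_a}\Psi)^2$. We will use the martingale central
limit theorem: a continuous martingale started at zero, whose quadratic
variation tends in probability to a constant, tends to a Gaussian with that
variance. Angular brackets denote the ensemble average, and
$[\psi]_{ab}=[\psi(\lambda_a)-\psi(\lambda_b)]/(\lambda_a-\lambda_b)$.

We will first derive an exact identity, equation (5), which relates (1) to a
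single channel problem. It gives the bounds (11) and the solution for
$\gamma\sim1/N$. We will then use it to prove the Poisson formula (19).
Finally we will evaluate the intensity, obtain the four limit laws (24),
(25), (26) and (28), and compare with the earlier results for 3D.

For $w\ge0$ let
$$
\phi_w=\ln(1+wT),\qquad r=\partial_w\phi_w=\frac1{1+w+\lambda},\qquad
p=-\partial_u\phi_w=wr,
$$
and let $D=w(1+w)\partial_w^2$. Direct differentiation gives
\begin{equation}
A\phi_w=D\phi_w=-w(1+w)r^2,\qquad
[\lambda\partial_u\phi_w]_{ab}=-w(1+w)r_ar_b. \tag{3}
\end{equation}
Define $S(w)=\sum_a\phi_w(T_a)$, $F=e^{-\theta S}$ and $G=(1-F)/\theta$, and
let a prime on these functions denote $\partial_w$. Since
$\sum_{a\ne b}r_ar_b=S'^2+S''$, we have
\begin{equation}
\LL S=w(1+w)\left[(1-\theta)S''-\theta S'^2\right]. \tag{4}
\end{equation}
By the chain rule, $\LL G=F[\LL S-\theta\sum_a(1-T_a)p_a^2]$ and
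$DG=Fw(1+w)[S''-\theta S'^2]$. Using $w(1+w)r^2-(1-T)p^2=Tp$, we obtain
\begin{equation}
\LL G=DG+\theta F\sum_aT_ap_a. \tag{5}
\end{equation}
The sum over pairs of eigenvalues has disappeared.

Let $Z_s$ be the single channel diffusion, with generator $A$. Let $W_s$ be
the diffusion with generator $D$, absorbed at zero. Both are independent of
the $\lambda_a$ and start at $w$ unless stated otherwise, and $\E$ denotes
the average over them. For $0<\eta\le1$,
\begin{equation}
p\le(wT)^\eta,\qquad\phi_w\le(wT)^\eta/\eta,\qquad
\E\,W_s^\eta\le w^\eta e^{-\eta(1-\eta)s}, \tag{6}
\end{equation}
where the last bound follows from $Dw^\eta\le-\eta(1-\eta)w^\eta$. For $c>0$
put
\begin{equation}
q^c_t(w)=c\,\E(1+Z_t)^{-1-c},\qquad
f^c_t(w)=\int_w^\infty q^c_t(z)\,dz=\E(1+W_t)^{-c}. \tag{7}
\end{equation}
To see the last equality, note that $A$ is symmetric, so that $q^c_t$ is a
probability density obeying $\partial_tq=Aq$. Its tail integral is therefore
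a bounded solution of $\partial_tf=Df$ with $f(0)=1$. The Mehler-Fock
transform \cite{Tables} of $c(1+w)^{-1-c}$ gives
\begin{gather}
q^c_t(w)=2\int_0^\infty dk\,k\tanh(\pi k)\,b(\tfrac12+ik)\,
P_{-1/2+ik}(1+2w)\,e^{-(k^2+1/4)t},\notag\\
b(s)=c\,\Gamma(c+s)\Gamma(c+1-s)/\Gamma(c+1)^2. \tag{8}
\end{gather}
Here $P$ is the Legendre function, and $b\to1$ as $c\to\infty$. Unless it is
indicated otherwise, $c=\theta N$. For $t\to\infty$ the integral is dominated
by small $k$, so that
\begin{equation}
q_t(w)/\theta=\bar g\,P_{-1/2}(1+2w)\,[1+o(1)],\qquad
\bar g\equiv\pi^{3/2}\,b(\tfrac12)\,\gamma^{-1}t^{-3/2}e^{-t/4}, \tag{9}
\end{equation}
uniformly for bounded $w$ and for $c$ bounded away from zero.

We can now bound the mean conductance. By (5), $\E\,G_s(W_{t-s})$ has a
non-negative drift in $s$. Hence
$$
\av{G_t(w)}\ge m_t(w)\equiv[1-f_t(w)]/\theta .
$$
For a bound in the other direction let $\theta<1$,
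$\hat\theta=\theta/(1-\theta)$ and $\hat t=(1-\theta)t$. Average (4) and use
$\av{S'^2}\ge\av{S'}^2$. The function $\chi=\exp(-\hat\theta\av{S})$ then
satisfies $\partial_t\chi\ge(1-\theta)D\chi$, so that
$\chi_{t-s}(W_{(1-\theta)s})$ is a bounded supermartingale. This gives
\begin{equation}
\av{S_t(w)}\le-\hat\theta^{-1}\ln f^{\hat\theta N}_{\hat t}(w). \tag{10}
\end{equation}
Dividing both bounds by $w$ and letting $w\to0$, we find, for all $N$, all
$t$ and all $\gamma<2$,
\begin{equation}
N\av{T^{1+\theta N}}^{\rm 1D}_{t}\le\av{g}_t\le
N\av{T^{1+\hat\theta N}}^{\rm 1D}_{\hat t}. \tag{11}
\end{equation}
Here $\av{T^{1+c}}^{\rm 1D}_t=q^c_t(0)/c$ is a moment of the transmission
through a single channel. By (8) and (9), the ratio of the two bounds tends
to one if $\gamma\to0$ and $\gamma t\to0$, with $t$ and $\gamma N$ bounded
below. If in addition $t\to\infty$, then $\av{g}/\bar g\to1$. As a check,
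$q_t^\infty(0)=1/t-1/3+O(t)$, so that for $N\to\infty$ the upper bound is
$2/(\gamma t)-(2-\gamma)/(3\gamma)+O(t)$. The constant term is the one found
in \cite{MK}.

Consider next $N\to\infty$ with $t$ and $c=\theta N$ fixed. This is the case
$\mu_2=\nu N$ of \cite{MK}, with $1+c=1/(2\nu)$ and $t=2\nu L/l$. Equation
(11) gives
$$
\av{g}/N\to\av{T^{1/(2\nu)}}^{\rm 1D}_{2\nu L/l}
$$
for all $\nu<1/2$ and all $L/l$. For the fluctuations we use $H=G'$, which
equals $g$ at $w=0$. Differentiating (5) gives
$\LL H=A_wH+\theta\sum_aT_a(Fp_a)'$, where $|(Fp_a)'|\le1+c$. Hence
$\E\,H_s(Z_{t-s})$ starts at $q_t(w)/\theta$ and has a bounded drift. Its
quadratic variation grows at the rate
$2\sum_a(1-T_a)[\E\,(Fp_a)'(Z_{t-s})]^2\le2N(1+c)^2$. It follows that
$\theta H_t\to q_t$ and $F_t\to f_t$ in mean square. The transform
$\int\phi_w\,d\rho$ determines the moments of a measure $\rho$ on $[0,1]$.
The empirical distribution of the $T_a$ therefore converges in probability to
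the measure $\rho_t$ defined by $c\int\phi_w\,d\rho_t=-\ln f_t(w)$. Now take
$Z_0=0$. The quadratic variation divided by $N$ is bounded and converges in
probability. Thus $g$ is asymptotically Gaussian, and
\begin{equation}
\frac{{\rm var}(g)}N\to2\int_0^tds\int\rho_s(dT)\,(1-T)
\left[\E\,\frac{\partial}{\partial z}\frac{zTf_s(z)}{1+zT}
\bigg|_{z=Z_{t-s}}\right]^2 . \tag{12}
\end{equation}

For longer conductors we need a bound on the number of well transmitting
channels. Let $Y_\eta=\sum_aT_a^\eta$, with $0<\eta\le1$. From (2),
\begin{equation}
\LL Y_\eta=-\eta(1-\eta)Y_\eta-\eta^2Y_{1+\eta}
-\theta\eta\sum_{a\ne b}[\lambda T^\eta]_{ab},\qquad
[\lambda T^\eta]_{ab}\ge(1-\eta)\min(T_a,T_b)^\eta. \tag{13}
\end{equation}
In particular $e^{\eta(1-\eta)t}Y_\eta$ is a positive supermartingale. In the
variable $x=2\,{\rm arcsinh}\sqrt w$ we have
$D=\partial_x^2-\coth x\,\partial_x$, so the drift of $x$ is at most $-1$.
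Therefore, with $\Phi$ the standard normal distribution function,
$$
f^c_{\hat t}(w)\ge\Pr(W_{\hat t}=0)\ge
\Phi\left((\hat t-x)\big/\sqrt{2\hat t}\right).
$$
We insert this in (10), and use
$Y_\eta\le\eta^2\int_0^\infty S(e^y)e^{-\eta y}dy$, which follows from
$\ln(1+e^{y-u})\ge\max(y-u,0)$. For $y\ge0$ we have $x\le y+2$, and
$-\ln\Phi(-\xi)\le C[\Phi(\xi)+\max(\xi,0)^2]$ for all $\xi$. Substituting
$y+2=\hat t+\xi\sqrt{2\hat t}$ and using
$\int\Phi(\xi)e^{-k\xi}d\xi=e^{k^2/2}/k$ for $k>0$, we obtain for
$\theta\le1/2$
\begin{equation}
\av{Y_\eta}_t\le C\,\frac\eta\theta\left(1+\frac1{\eta^2t}\right)
e^{-(1-\theta)\eta(1-\eta)t}. \tag{14}
\end{equation}
The right hand side does not depend on $N$.

From now on we fix an arbitrary $\delta\in(0,1/2]$, and let $\theta\to0$ with
\begin{equation}
\delta/\theta\le N\le\theta^{-1/\delta}. \tag{15}
\end{equation}
This includes both $\gamma\sim1/N$ and the 3D insulator, where
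$N\propto\gamma^{-2}$. We write $\omega=\ln(1/\theta)$, and $C$ denotes
constants that depend only on $\delta$. Since $g\le Y_{1/2}$, equation (14)
gives
\begin{equation}
\av{g}_s\le\min\left\{N,\;C\theta^{-1}(1+1/s)\,e^{-(1-\theta)s/4}\right\}.
\tag{16}
\end{equation}

The Poisson formula can now be stated. Suppose that $t$ and a number
$\kappa\in(0,1/2]$ satisfy
\begin{equation}
t\le\theta^{\delta-2},\qquad\delta\omega/4\le\kappa^2t\le2\omega. \tag{17}
\end{equation}
Let $h(T)=\sum_jd_j\phi_{w_j}(T)$ be a finite real combination. Put
$d=\sum_j|d_j|$, $w=\max_jw_j$ and $\epsilon=\delta/320$, and suppose that
\begin{equation}
0\le h\le1,\qquad d\le\kappa\,\theta^{-\epsilon},\qquad
R(w)\equiv\frac\kappa\theta\,w^\kappa e^{-\kappa(1-\kappa)t}
\le\theta^{-\epsilon}. \tag{18}
\end{equation}
Then, uniformly under (15), (17) and (18),
\begin{equation}
\av{\prod_a[1-h(T_a)]}_t=e^{-I(h)}+O(\theta^\epsilon),\qquad
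I(h)=\sum_jd_j\,m_t(w_j). \tag{19}
\end{equation}
The exponent is linear in $h$, as it is for a Poisson process.

To prove (19) we cut the conductor at $t_0=t-\tau$, where
$\tau=20\epsilon\omega/\kappa^2\le t/4$. On the first part we use (5), and on
the second part we show that the repulsion is negligible. For small $\theta$
we have
$$
e^{\kappa^2\tau}=\theta^{-20\epsilon},\qquad
\theta/\kappa\le\theta^{160\epsilon},\qquad\theta\kappa t\le1 .
$$
All errors will be expressed through the supermartingale
$$
X_s=w^\kappa e^{-\kappa(1-\kappa)(t-s)}\,Y_\kappa(s).
$$
By (14), $\av{X_s}\le CR\,[1+1/(\kappa^2s)]$. Also
$\av{X_s}\le X_0=R\theta N/\kappa$. These two bounds and Doob's inequality
give
\begin{equation}
\av{X_{t_0}}\le CR,\qquad\int_0^t\av{X_s}ds\le\frac{CR\,\omega}{\kappa^2},
\qquad\Pr\Big(\max_{t_0\le s\le t}X_s\ge\theta^{-20\epsilon}\Big)
\le C\theta^{19\epsilon}. \tag{20}
\end{equation}

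On the first part consider $U_s=\sum_jd_j\E\,G_s(W^j_{t-s})$, where $W^j$
starts at $w_j$, so that $U_0=I(h)$. By (5) and (6), the drift of $U$ is at
most $d\,\theta w^\kappa e^{-\kappa(1-\kappa)(t-s)}g$ in absolute value.
Moreover
$$
\theta\int_0^te^{\kappa(1-\kappa)s}\av{g}_s\,ds\le C\omega .
$$
Indeed, by (16) the range $s\le1$ contributes $O(\ln N)$. For $s\ge1$ the
integrand decays exponentially if $\kappa\le1/4$, while if $\kappa>1/4$ then
$t\le32\omega$ and the integrand is $O(1/\theta)$. The mean total drift is
thus at most $Cd(\theta R/\kappa)\omega\le C\omega\theta^{1-2\epsilon}$. Next,
$\partial_{u_a}G=-Fp_a$, and (6) with $\eta=\kappa/2$ gives
$$
\sum_a(\partial_{u_a}U_s)^2\le d^2e^{-\kappa^2(t-s)/2}X_s .
$$
By (20), the mean quadratic variation up to $t_0$ is at most
$C\omega\theta^{7\epsilon}$. We conclude that
\begin{equation}
\av{|U_{t_0}-I(h)|}\le C\theta^{3\epsilon}. \tag{21}
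\end{equation}

On the second part let $h_s=\sum_jd_j\E\,\phi_{W^j_{t-s}}$ and
$\Pi_s=\prod_a[1-h_s(T_a(s))]$. By (3), $h_s$ is the bounded solution of
$(\partial_s+A)h_s=0$ with $h_t=h$, so that $0\le h_s\le1$. Using
$0\le S-G\le\theta S^2/2$, and (6) with $\eta=\kappa$, $2\kappa$ and
$\kappa/2$, we find
$$
\Big|\sum_ah_{t_0}(T_a)-U_{t_0}\Big|\le
\frac{d\,\theta}{2\kappa^2}\,e^{2\kappa^2\tau}X_{t_0}^2,\qquad
\sum_ah_{t_0}(T_a)^2\le\frac{4d^2}{\kappa^2}\,e^{-\kappa^2\tau/2}X_{t_0}.
$$
The first quantity is at most $\theta^{79\epsilon}$ outside the exceptional
event in (20). The second has mean at most $C\theta^{7\epsilon}$, and it
bounds the difference between $\Pi_{t_0}$ and $\exp[-\sum_ah_{t_0}(T_a)]$.
Together with (21), this shows that $I(h)\ge-1$ and that
$\av{\Pi_{t_0}}=e^{-I(h)}+O(\theta^{3\epsilon})$.

It remains to compare $\av{\Pi_t}$ with $\av{\Pi_{t_0}}$. Only the repulsion
contributes to the drift of $\Pi_s$. If the eigenvalues are labelled so that
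$\lambda_a\le\lambda_b$ for $a<b$, this drift is
$$
-2\theta\sum_{a<b}\Big\{[1-h_s(T_a)]\,[\lambda\partial_uh_s]_{ab}
+\lambda_a\,\partial_uh_s(T_a)\,[h_s]_{ab}\Big\}
\prod_{i\ne a,b}[1-h_s(T_i)] .
$$
For a single function $\phi_z$, equation (3) and
$\lambda_ar_a\le(1+zT_b)^{-1}$ give
$$
\big|[\lambda\partial_u\phi_z]_{ab}\big|=p_ap_b+zr_ar_b\le2\sqrt{p_ap_b},
\qquad
\lambda_a\big|[\phi_z]_{ab}\big|=\lambda_a\int_0^zr_ar_b\,dz'\le p_b
\le\sqrt{p_ap_b}.
$$
In addition $\sqrt{p_ap_b}\le z^{2\kappa}(T_aT_b)^\kappa$ and
$|\partial_uh_s|\le d$. After averaging over $z=W^j_{t-s}$ with (6), the drift
is bounded in absolute value by
\begin{equation}
\theta\,(2d+d^2)\,e^{2\kappa^2(t-s)}X_s^2. \tag{22}
\end{equation}
We stop the process at the first $s\ge t_0$ for which
$X_s\ge\theta^{-20\epsilon}$. Up to that point the integral of (22) is
$O(\theta^{78\epsilon})$. Since $0\le\Pi\le1$, the stopping changes
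$\av{\Pi_t}$ by $O(\theta^{19\epsilon})$. This proves (19).

To apply (19) at large $w_j$ we need
$n(z)\equiv z\,\partial_zm_t(z)=zq_t(z)/\theta$. In (8) put $s=1/2+ik$, apply
the connection formula between the arguments $-z$ and $-1/z$ to
$P_{s-1}(1+2z)={}_2F_1(s,1-s;1;-z)$, and use Euler's integral \cite{Tables}.
This gives
$$
zq_t(z)=\int\frac{ds}{2\pi i}\,(1-2s)\,Q(s,z)\,z^se^{-ts(1-s)},\qquad
Q=b(s)\int_0^1\frac{(1+y/z)^{s-1}}{[y(1-y)]^{s}}\,dy,
$$
along ${\rm Re}\,s=1/2$. The function $Q$ is analytic and bounded in the strip
$-\delta/2\le{\rm Re}\,s\le3/4$, uniformly in $z\ge1$ and $c\ge\delta$. For
$2\le z\le e^t$ we shift the contour to $s=\kappa_z+ik$, where
$\kappa_z=(t-\ln z)/(2t)$. On this line
$z^se^{-ts(1-s)}=e^{-t\kappa_z^2-tk^2}$. In the expansion of $(1-2s)Q$ about
$k=0$, the linear term integrates to zero and the remainder contributes
$O(1/t)$. The leading term is of order $1-2\kappa_z=(\ln z)/t$. Therefore
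\begin{equation}
n(z)=\frac{B(\kappa_z)\,e^{-t\kappa_z^2}}{\gamma\sqrt{\pi t}}
\left[1+O\!\left(\frac1{\ln z}\right)\right],\qquad
B(s)=b(s)\,\frac{\Gamma(1-s)^2}{\Gamma(1-2s)}. \tag{23}
\end{equation}
Here $B(0)=1$, and $B(s)/(1-2s)$ lies between two positive constants on
$[0,1/2]$. We now distinguish four regimes, always assuming (15).

(i) {\it The crossover}, $\bar g\to g_0\in(0,\infty)$. Here
$t=4\omega-6\ln\omega+O(1)$. We take $\kappa=1/2$, so that $R=O(t^{3/2})$ for
fixed $w_j$. Equation (9) and Mehler's formula \cite{Tables},
$$
\int_0^\infty\frac{P_{-1/2}(1+2\lambda)}{1+z+\lambda}\,d\lambda
=\pi P_{-1/2}(1+2z),
$$
give $I(h)\to(g_0/\pi)\int_0^\infty h\,P_{-1/2}(1+2\lambda)\,d\lambda$.

We must extend this limit of (19) to more general $h$. For later use we do so
in a variable $x=w_*T$, with $w_*=1$ for now, and we write $p=x/(1+x)$. The
functions
$$
\frac{\phi_{yw_*}-\phi_{w_*}}{p}=\int_1^y\frac{dv}{1+(v-1)p},\qquad y>0,
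$$
span a dense subspace of the continuous functions of $p\in[0,1]$, since their
derivatives at $y=1$ give all powers of $p$. Suppose that $0\le h\le1$ and that
$h/p$ is such a continuous function. If $\tilde h$ lies within $\eta p$ of
$(1-2\eta)h+\eta p$, with $\eta$ small, then $0\le\tilde h\le1$, and we can
choose $\tilde h$ in the span of the $\phi_{yw_*}-\phi_{w_*}$. Replacing $h$ by
$\tilde h$ changes the product in (19) by at most a constant times
$\eta\sum_ap_a$. The sum $\sum_ap_a$ is bounded in probability, as one sees by
applying (19) to $\eta(\phi_{2w_*}-\phi_{w_*})\ge\eta p/2$. Letting $\eta\to0$,
we obtain the limit for every such $h$.

Thus the $\lambda_a$ converge to a Poisson process with density
$(g_0/\pi)P_{-1/2}(1+2\lambda)$. The choice $h=1-e^{-yT}$, $y\ge0$, gives
\begin{equation}
\av{e^{-yg}}\to\exp\left[-\frac{g_0}\pi\int_0^\infty
\left(1-e^{-y/(1+\lambda)}\right)P_{-1/2}(1+2\lambda)\,d\lambda\right].
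\tag{24}
\end{equation}
This infinitely divisible law depends on $N$, $\gamma$ and $t$ only through
$g_0$, so that one parameter scaling holds. Its $k$th cumulant is
$g_0\Gamma(k-\frac12)^2/[\pi\Gamma(k)^2]$. The first three are $g_0$, $g_0/4$
and $9g_0/64$.

(ii) {\it The short insulator}, $\bar g\to0$ and $t/\omega\to\alpha^{-2}$,
with $0<\alpha\le1/2$. Choose $\kappa\in(0,1/2)$ and $w_*$ such that
$$
B(\kappa)\,e^{-t\kappa^2}=\gamma\sqrt{\pi t},\qquad\ln w_*=(1-2\kappa)t .
$$
A solution exists because $B(0)=1$ and $B(1/2)=0$. The equations imply
$1\le C\bar g\sqrt{w_*}\ln w_*$, so that $w_*\to\infty$. It follows that
$t\kappa^2=\omega+O(\ln t)$, that $\kappa\to\alpha$, and that
$R(w_*)=\kappa\sqrt{4\pi t}/B(\kappa)=O(t^{3/2})$. Equation (23) gives, locally
uniformly in $y>0$,
$$
n(yw_*)\to y^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{yx}{1+yx}\,
\frac{dx}{x^{1+\alpha}} .
$$
Integrating over $\ln y$ gives the limit of $I(\phi_{yw_*}-\phi_{w_*})$. By the
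approximation argument in (i), the $w_*T_a$ converge to a Poisson process with
density $\pi^{-1}\sin(\pi\alpha)\,x^{-1-\alpha}$, and
\begin{equation}
\av{e^{-yw_*g}}\to\exp\left[-y^\alpha/\Gamma(1+\alpha)\right]. \tag{25}
\end{equation}
The rescaled conductance has a one-sided stable law, whose index decreases
continuously from $1/2$ to zero with increasing length.

(iii) {\it The long insulator}, $t/\omega\to\infty$ and
$t\le\theta^{\delta-2}$. We will show that
\begin{equation}
\ln g=-t+2\sqrt{t\Lambda}+\sqrt{t/\Lambda}\;V,\qquad
\Lambda=\ln\frac1{\gamma\sqrt{\pi t}},\qquad
\Pr(V\le v)\to\exp(-e^{-v}), \tag{26}
\end{equation}
and that all moments of $V$ converge to those of this Gumbel law.

Take $\kappa=\sqrt{\Lambda/t}$, which satisfies (17) and tends to zero. Put
$\ln w_*=(1-2\kappa)t$ and $z(v)=w_*e^{-v/\kappa}$, so that
$V=\kappa\ln(w_*g)$. Then $R(z(v))=\sqrt{4\pi\Lambda}\,e^{-v}$, and (23) gives
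$$
n(z(v))=e^{-v-v^2/(4\Lambda)}\,[1+o(1)]
$$
uniformly for $|v|\le\sqrt\omega+1$. For fixed $\Delta\in(0,1]$ and
$|v|\le\sqrt\omega$ we apply (19) to
$h=(\kappa/\Delta)[\phi_{z(v)}-\phi_{z(v+\Delta)}]$. This function is the
average of $zT/(1+zT)$ over $z=z(v')$ with $v\le v'\le v+\Delta$, and $I(h)$ is
the same average of $n(z)$. Since $z(v)g=e^{(V-v)/\kappa}$, we have
\begin{equation}
\exp\left[-e^{(V-v)/\kappa}\right]\le\prod_a[1-h(T_a)]\le
\left[1+e^{(V-v-\Delta)/\kappa}\right]^{-1}. \tag{27}
\end{equation}
Both sides become step functions of $V$ as $\kappa\to0$. Letting $\theta\to0$
and then $\Delta\to0$, we obtain (26).

For the moments we take $\Delta=1$. By (27), the product is at most $1/2$ if
$V\ge v+1$, and at least $1/e$ if $V\le v$. Equation (19) then gives
$\Pr(|V|>v)\le Ce^{-v}$ for $0\le v\le\sqrt\omega$. Cruder bounds suffice
further out. Since $g^\kappa\le Y_\kappa$, equation (13) gives $\av{e^V}\le N$.
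The term linear in $w$ in (4) is
$\LL g=-(1-\theta)Y_2-\theta g^2\ge-g^2$, and also
$\sum_a(\partial_{u_a}g)^2\le g^2$. Hence
$\LL g^{-\kappa}\le\kappa(1+\kappa)g^{-\kappa}+\kappa N$. This gives
$\av{g^{-\kappa}}\le2Ne^{\kappa(1+\kappa)t}$, that is,
$\av{e^{-V}}\le2Ne^{3\Lambda}$. Thus $\Pr(|V|>v)\le e^{C\omega-v}$ for all $v$.
The two tail bounds together give $\Pr(|V|>v)\le Ce^{-\sqrt v/C}$ uniformly in
$\theta$, and so all moments converge.

(iv) {\it The very long conductor}, $\theta\sqrt t/\omega\to\infty$. Here the
usual log-normal law is recovered:
\begin{equation}
\Pr\left(\frac{\ln g+t}{\sqrt{2t}}\le v\right)\to\Phi(v). \tag{28}
\end{equation}
In particular, the exponent $2$ in the range $t\le\theta^{\delta-2}$ of (26)
cannot be improved. To prove (28), put $\eta=\theta/2$,
$\Xi=-\eta^{-1}\ln Y_\eta$ and $y_a=T_a^\eta/Y_\eta$. Then
$0\le-\ln g-\Xi\le\eta^{-1}\ln N=O(\omega/\theta)$. From (13) and
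$\min(y_a,y_b)\ge y_ay_b$,
$$
\LL\Xi-1\ge[\theta(1-\eta)-\eta]\Big(1-\sum_ay_a^2\Big)
\ge\frac\theta4\Big(1-\sum_ay_a^2\Big)\ge0 .
$$
On the other hand $\LL(-\ln g)\le1+g$, and
$\int_0^\infty\av{g}_sds=O(\omega/\theta)$ by (16). Therefore
$\int_0^t\av{\LL\Xi-1}ds=O(\omega/\theta)=o(\sqrt t)$. The quadratic variation
of $\Xi$ grows at the rate $2\sum_a(1-T_a)y_a^2$. This is at most $2$, and it
falls short of $2$ by at most $(8/\theta)(\LL\Xi-1)+2g$. The mean total
shortfall is $O(\omega/\theta^2)=o(t)$, and the martingale central limit
theorem gives (28).

We can now compare with the known results. The 3D insulating cube of
\cite{MMW,DM1,DM2} has $t\propto L$, $N\propto L^2$ and $\gamma=1/(2t)$. It
lies in regime (iii), with $\Lambda=\frac12\ln(4t/\pi)$. Equation (26) gives
\begin{gather}
\av{\ln g}=-t+2\sqrt{t\Lambda}+[\gamma_E+o(1)]\sqrt{t/\Lambda},\qquad
{\rm var}(\ln g)=\frac{\pi^2t}{6\Lambda}\,[1+o(1)],\notag\\
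{\rm skewness}\to12\sqrt6\,\zeta(3)/\pi^3\approx1.14, \tag{29}
\end{gather}
where $\gamma_E$ is Euler's constant. The skewness confirms the estimate of
\cite{DM2}. The mean given there is, in our notation,
$-t+2[t\ln(t^{3/2}/4e)]^{1/2}$. Its shift from the single channel value $-t$
is asymptotically too large by a factor $\sqrt3$. The variance in (29) is
proportional to $|\av{\ln g}|/\ln|\av{\ln g}|$, so the fit to a power $2/3$ in
\cite{DM1} cannot be the asymptotic behavior of (1). Fractional powers have
also been reported in simulations of lattice models \cite{Somoza}. If they
persist at large $L$, then (1) with constant coefficients cannot be
asymptotically exact for those models. Note also that $N$ does not appear in
(26). The number of channels that compete to carry the current is of order
$1/(\gamma\sqrt t)$, and it is set by the repulsion.

In summary, we have obtained the conductance distribution that follows from
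the generalized DMPK equation when the level repulsion is weak. For
$\gamma\sim1/N$ and fixed $t$ it is Gaussian, with mean and variance given by
(11) and (12). Under (15), the laws (24), (25), (26) and (28) cover the
crossover and all greater lengths, except for a window $t=\gamma^{-2+o(1)}$ in
which the Gumbel law turns into the log-normal one. We have not determined the
distribution in that window. For a metal with $t\to\infty$ or
$\gamma N\to\infty$ we have obtained only the mean. All of these results
concern equation (1), and we have not addressed its derivation from a
microscopic model.

\end{document}
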